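# Exact results for graphs with no induced $K_{s,t}$ and no odd cycle of a given length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the maximum number of edges in an $n$-vertex graph with no $C_{2k+1}$ and no induced $K_{s,t}$. Ergemlidze, Győri and Methuku showed that $f(n)$ is asymptotic to the Zarankiewicz number for $K_{2,t}$ and $K_{3,3}$, unless $k=s=t=2$. We prove that in all their cases the two numbers are exactly equal, and every extremal graph is bipartite, for a set of $n$ of positive lower density. We prove the same for every $K_{s,t}$ with $t>(s-1)!$ when $k\ge4$, and for all but finitely many of these pairs when $k=3$. For $K_{2,t}$ we also prove an exact upper bound for all large $n$, attained only by incidence graphs of symmetric designs.

## 1. Introduction

Fix integers $k\ge2$ and $2\le s\le t$, and put $\alpha=2-1/s$. Call a graph *admissible* if it contains no $C_{2k+1}$ and no induced $K_{s,t}$. Let $f(n)$ be the maximum number of edges in an admissible graph on $n$ vertices. This is an induced Turán number in the sense of Loh, Tait, Timmons and Zhou [18]. Let $z(n)$ be the maximum number of edges in a bipartite $K_{s,t}$-free graph on $n$ vertices. A bipartite graph is admissible if and only if it is $K_{s,t}$-free, and
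$$z(n)\le \operatorname{ex}(n,\{C_{2k+1},K_{s,t}\})\le f(n).$$

### Previous results

Ergemlidze, Győri and Methuku [11] proved that
$$f(n)=(1+o(1))(t-s+1)^{1/s}(n/2)^{\alpha}=(1+o(1))z(n)$$
if $s=2$ or $s=t=3$, except when $k=s=t=2$. In that exceptional case, Cui, Győri, Zhang and Zhu [8] recently proved $f(n)\sim \frac{2}{3\sqrt3}n^{3/2}$, so $f\not\sim z$.

More is known for the smaller, non-induced function, which is the subject of a conjecture of Erdős and Simonovits [10].

* Allen, Keevash, Sudakov and Verstraëte [1] proved the same asymptotics for $K_{2,t}$ and $K_{3,3}$. Their method needs *smoothness*, an asymptotic formula for unbalanced Zarankiewicz numbers that is not known for other complete bipartite graphs. They asked whether the extremal graphs are exactly bipartite, noting that this was open even for $K_{2,t}$ with $t>2$.
* Keevash, Sudakov and Verstraëte [16] proved an exact bound for $s=t=2$ and $k\ge3$, attained by projective planes.
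* Jiang, Longbrake and Ma [15] treated the pairs with $z(n)=\Theta(n^\alpha)$. They showed that large $\{C_{2k+1},K_{s,t}\}$-free graphs of minimum degree at least $\eta n^{\alpha-1}$ are bipartite, provided $k\ge k_0(s,t,\eta)$.

### New results

We assume throughout that one of the following holds.

* **(I)** $s=2$ or $s=t=3$, and $(k,s,t)\ne(2,2,2)$. These are all the cases of [11].
* **(II)** $s\ge3$, $t>(s-1)!$ and $k\ge4$.
* **(III)** $s\ge3$, $t>(s-1)!$, $k=3$, and either $s\ge6$ or $t\ge385$.

**Theorem 1.**

1. *The set of $n$ for which every admissible $n$-vertex graph with $f(n)$ edges is bipartite has positive lower density. For these $n$,*
$$f(n)=\operatorname{ex}(n,\{C_{2k+1},K_{s,t}\})=z(n).$$
*In case (I) with $k\ge3$, the lower density is at least $1-\frac1{2s}$.*
2. *There is $\beta<\alpha$ such that, for all large $n$,*
$$\max_{m\le n}\frac{f(m)}{m^\beta}=\max_{m\le n}\frac{z(m)}{m^\beta}.$$
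3. *We have $\limsup f(n)/n^\alpha=\limsup z(n)/n^\alpha$. In particular, $f\sim z$ whenever $z(n)/n^\alpha$ converges.*

**Theorem 2.** *Let $s=2$ and $(k,t)\ne(2,2)$. For all large $n$, every admissible $n$-vertex graph has at most*
$$F(n)=\frac n4\Bigl(1+\sqrt{1+2(t-1)(n-2)}\Bigr)$$
*edges. Equality holds if and only if it is the incidence graph of a symmetric $2$-$(n/2,d,t-1)$ design for some $d$.*

*For $s=t=3$ and every $k\ge2$, we have $f(n)\le (n/2)^{5/3}+O(n^{4/3})$.*

Since $F(n)=\sqrt{t-1}\,(n/2)^{3/2}+n/4+O(\sqrt n)$, the error $o(n^{3/2})$ in the upper bound of [11] becomes linear. For $s=t=2$, $k\ge3$ and every large prime power $q$, we obtain
$$f\bigl(2(q^2+q+1)\bigr)=(q+1)(q^2+q+1).$$

Theorem 1 needs no smoothness, and it answers the question of [1] for a positive proportion of $n$. For the non-induced problem and $k$ sufficiently large in terms of $s$ and $t$, such statements could be deduced from [15]. Here only induced copies are forbidden, and the required cycle length is an absolute constant: $5$, $9$ and $7$ in cases (I), (II) and (III) respectively.

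We do not prove $f(n)=z(n)$ for every large $n$. For the new pairs $(s,t)$, the relation $f\sim z$ along all integers remains conditional as in part 3.

Both theorems follow from one structural result. Write $e(U)$ for the number of edges inside $U$. Call an $n$-vertex graph $G$ *$\beta$-maximal* if $e(U)\le(|U|/n)^\beta e(G)$ for all $U\subseteq V(G)$. Let $r$ be the largest integer with $(s-1)!\,r^{s-1}<t$, and put $\rho=2^{-\alpha}r^{1-1/s}$.

**Theorem 3.** *There is $\varepsilon\in(0,1/2)$ such that every admissible $(\alpha-\varepsilon)$-maximal graph with $n\ge1/\varepsilon$ vertices and at least $(1-\varepsilon)\rho n^\alpha$ edges is bipartite.*

The main point is that maximality can replace smoothness. The loss caused by the gap between the known upper and lower bounds on $z(n)$ is replaced by its $s$-th root at every expansion step.

Maximal graphs are a known device; see Tomon [20]. We take the deletion of triangle edges and the path counts for $C_5$ from [11]. The use of many short cycles in a sparse reduced graph comes from [1], and related sparse removal lemmas appear in [7]. The shortest odd cycle argument goes back to Andrásfai, Erdős and Sós [3].

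## 2. Tools and constants

Asymptotic notation refers to sequences of $n$-vertex graphs with $n\to\infty$ and $k,s,t$ fixed. We write $\delta$ for the minimum degree, $N[x]=N(x)\cup\{x\}$, and $N_2(x)$ for the set of vertices at distance two from $x$. The number of adjacent pairs in $X\times Y$ is $e(X,Y)$.

We use the following published results.

**Kővári–Sós–Turán [17].** If every $s$-subset of $X$ has at most $\mu$ common neighbours in $Y$, then
$$e(X,Y)\le\mu^{1/s}|X||Y|^{1-1/s}+s|Y|.\tag{1}$$
The sets $X$ and $Y$ may overlap.

**Füredi [12].** A $K_{s,t}$-free bipartite graph with parts of sizes $x\le y$ has at most $(t-s+1)^{1/s}xy^{1-1/s}+O(y^{2-2/s})$ edges.

**Alon–Rónyai–Szabó [2]; for $s=2$ see also Füredi [13].** Let $q\equiv1\pmod r$ be prime, and let $Q\le\mathbb F_q^*$ have order $r$. Take two copies of $\mathbb F_{q^{s-1}}\times(\mathbb F_q^*/Q)$. Join $(X,xQ)$ in one to $(Y,yQ)$ in the other when $\operatorname{Norm}(X+Y)\in xyQ$. This graph is $(q^{s-1}-1)$-regular and $K_{s,(s-1)!r^{s-1}+1}$-free. By the prime number theorem for progressions,
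$$z(n)\ge(\rho-o(1))n^\alpha.\tag{2}$$

**Győri–Li [14].** A $C_{2k+1}$-free graph has $O(n^{1+1/k})$ triangles.

**Erdős–Gallai [9].** A graph on $m$ vertices with no path on $2k$ vertices has at most $(k-1)m$ edges.

**Blakley–Roy [4].** A graph of average degree $d$ has at least $nd^3$ walks of length three.

**Sparse regularity (Scott [19], in the form stated in [1]).** For $\varepsilon,C>0$ there is $M$ with the following property. Every large graph with at most $Cpn^2$ edges has a partition $V_0,\dots,V_m$ with $1/\varepsilon\le m\le M$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_m|$, in which all but $\varepsilon m^2$ pairs $V_i,V_j$ are regular. A pair is *regular* if passing to subsets of relative size at least $\varepsilon$ changes its density by at most $\varepsilon p$.

**Graph removal (see [6]).** For $\eta>0$ there is $\xi>0$ with the following property. If an $m$-vertex graph has fewer than $\xi m^{2k+1}$ closed walks of length $2k+1$, then deleting at most $\eta m^2$ edges destroys all odd cycles of length at most $2k+1$. This is the usual lemma applied to each such $C_h$: adding back-and-forth steps turns $\Omega(m^h)$ copies of $C_h$ into $\Omega(m^{2k+1})$ closed walks.

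Put $\lambda=t-1$ if $s=2$, and $\lambda=t-2$ if $s\ge3$. Define
$$\kappa=\frac{\lambda^{1/(s-1)}}r,\qquad w=\frac12\Bigl(1-\frac1{2s}\Bigr)^{s/(s-1)},\qquad a=\frac w\kappa,$$
$$\phi(\theta)=\alpha2^{-\alpha}\theta^{1/s}=w(\theta/w)^{1/s},\qquad b_2=a/2,\qquad b_{j+1}=\phi(b_j).$$
We have $\kappa\ge1$, with equality in case (I). Hence $a\le w$, and the sequence $b_j$ increases to $w$.

**Lemma 4.** *If $(k,s)\ne(2,2)$, then*
$$a>\frac2{2k+3}\quad\text{or}\quad\phi(a)>\frac3{2k+3}.\tag{N1}$$
*In cases (II) and (III), also*
$$b_{k-1}+b_k>1-2^{-1/\alpha}.\tag{N2}$$

*Proof.* The number $w$ increases with $s$. It equals $9/32$ for $s=2$, and exceeds $0.380,\ 0.418,\ 0.438,\ 0.450$ for $s=3,4,5,6$ respectively. In case (I) we have $a=w$, so (N1) follows from $9/32>2/9$ and $0.38>2/7$.

The right side of (N2) is less than $0.341$ for $s\ge3$, and less than $0.315$ for $s\ge6$. By the choice of $r$ and the AM–GM inequality,
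$$\kappa<((s-1)!)^{1/(s-1)}(1+1/r)\le s.$$
For $s=3$ we also have $\kappa^2\le(2(r+1)^2-2)/r^2\le6$.

In case (II), $\phi(a)=w\kappa^{-1/s}$ is at least $0.38\cdot6^{-1/6}$ for $s=3$, and at least $0.418\cdot4^{-1/4}$ for $s\ge4$. Thus $\phi(a)>0.28>3/11$. Moreover, $b_{k-1}+b_k\ge2b_3=2^{1-1/s}\phi(a)>0.44$.

In case (III) with $s\le5$, the assumption $t\ge385$ gives the following bounds.

| $s$ | $r\ge$ | $\kappa<$ | $a>$ | (N1) | $b_2+b_3>$ |
|---|---|---|---|---|---|
| 3 | 13 | 1.53 | 0.24 | $a>2/9$ | 0.37 |
| 4 | 4 | 2.28 | 0.18 | $\phi(a)>0.338$ | 0.37 |
| 5 | 2 | 3.33 | 0.13 | $\phi(a)>0.343$ | 0.36 |

For $s\ge6$ we have $\phi(a)>0.45\cdot6^{-1/6}>1/3$, and
$$b_2+b_3\ge w\Bigl(\frac1{2s}+(2s)^{-1/s}\Bigr)>0.45\cdot0.7=0.315.$$
Here the bracket exceeds $0.74$ for $s=6,7$, and its second term is at least $2^{-1/2}$ for $s\ge8$. ∎

## 3. Local structure

In this section $G$ is admissible. No neighbourhood in $G$ contains a path on $2k$ vertices.

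**Lemma 5.** *Let $s=2$.*

1. *Two nonadjacent vertices have at most $(2k-1)(t-1)$ common neighbours, and at most $t-1$ if $k=2$.*
2. *At most $(2k-1)d(x)$ walks of length two from $x$ end in $N[x]$.*
3. *If $\delta=\Omega(\sqrt n)$, then the maximum degree is $O(\sqrt n)$.*
4. *If $k=2$, then $e(N_2(x))\le n$ for every $x$.*

*Proof.* By Erdős–Gallai, every neighbourhood is $(2k-2)$-degenerate, hence $(2k-1)$-colourable. The common neighbourhood of nonadjacent vertices $u,v$ has no independent $t$-set, which gives the first bound. If $k=2$, then $t\ge3$. Any $t$ common neighbours would then include an edge $xy$ and a third vertex $x'$, giving the 5-cycle $uxyvx'$.

The number of walks in part 2 is $d(x)+2e(N(x))\le(2k-1)d(x)$. Parts 1 and 2 give $(\delta-2k)d(x)=O(n)$, proving part 3.

For part 4, assign to each vertex of $N_2(x)$ an adjacent parent in $N(x)$. An edge between vertices with different parents creates a $C_5$. The children of one parent span at most as many edges as vertices, by Erdős–Gallai. ∎

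**Lemma 6.** *There is $c>0$ such that, for all disjoint $X,Y\subseteq V(G)$,*
$$e(X,Y)\le\lambda^{1/s}|X||Y|^{1-1/s}+O(n^{\alpha-c}).\tag{3}$$
*If $(k,s)\ne(2,2)$, then $G$ can be made $K_{s,t}$-free by deleting $O(n^{\alpha-c})$ edges.*

*Proof.* Every copy of $K_{s,t}$ in $G$ has an edge of $G$ inside one of its parts, so one of its own edges lies in a triangle. Deleting the $O(n^{1+1/k})$ edges in triangles therefore leaves a $K_{s,t}$-free graph.

If $(k,s)\ne(2,2)$, then $1+1/k<\alpha$, and (3) follows from Füredi's bound. When $|X|>|Y|$, we also use $|Y||X|^{1-1/s}\le|X||Y|^{1-1/s}$.

If $k=s=2$, then Lemma 5(1) and the triangle bound give
$$\sum_{y\in Y}\binom{|N(y)\cap X|}2\le(t-1)\binom{|X|}2+O(n^{3/2}).$$
Cauchy–Schwarz now gives (3) with error $O(n^{5/4})$. ∎

Applying (3) to a maximum cut gives $f(n)=O(n^\alpha)$. Induced subgraphs of $G$ are admissible, so $e(U)=O(|U|^\alpha)$ for all $U$. With (3), this shows that any $o(n)$ vertices meet $o(n^\alpha)$ edges.

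The next lemma applies to every vertex, which is essential for an exact result.

**Lemma 7.** *Let $s\ge3$ and $\delta=\Omega(n^{\alpha-1})$. For every vertex $x$ there is an independent set $Y(x)$ such that*
$$\lambda^{1/s}|Y(x)|^{1-1/s}\ge(1-o(1))\delta$$
*and each vertex of $Y(x)$ has at least $4k$ neighbours in $N(x)$.*

*Proof.* Choose $I\subseteq N(x)$ of size $\lceil\sqrt n\rceil$. Then $|I|=o(\delta)$ and $n=o(|I|\delta)$. In the bipartite graph between $I$ and $V(G)\setminus(I\cup\{x\})$, repeatedly delete vertices of degree less than $4k$. The remaining graph $H$, with parts $I'\subseteq I$ and $Y$, has at least $|I|(\delta-|I|)-4kn=(1-o(1))|I|\delta$ edges.

We claim that $I'$ and $Y\cup\{x\}$ are independent in $G$. Suppose one of them contains an edge, and choose a path in $H$ greedily as follows.

* For an edge $uu'$ in $I'$, follow $x,u,u'$ by a path of length $2k-2$ from $u'$ avoiding $u$.
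* For an edge $xv$ with $v\in Y$, follow $x,v$ by a path of length $2k-1$ from $v$.
* For an edge $vv'$ in $Y$, choose a neighbour $u\in I'$ of $v$. Follow $x,u,v,v'$ by a path of length $2k-3$ from $v'$ avoiding $u$ and $v$.

Each case gives a path of length $2k$ from $x$ to $I'$, and hence a $C_{2k+1}$. This proves the claim.

Since $x$ is adjacent to all of $I'$ and there is no induced $K_{s,t}$, every $s$-subset of $I'$ has at most $t-2=\lambda$ common neighbours in $Y$. By (1), we may take $Y(x)=Y$. ∎

## 4. A partition lemma

**Lemma 8.** *For every $\gamma>0$ there is $M$ such that the following holds for large $n$. Let $H$ be an $n$-vertex $\{C_{2k+1},K_{s,t}\}$-free graph. There are a partition $V_0,\dots,V_m$ of $V(H)$ and a graph $R$ on $[m]$ such that:*

* *$1/\gamma\le m\le M$, $|V_0|\le\gamma n$ and $|V_1|=\dots=|V_m|$;*
* *$R$ has no odd cycle of length at most $2k+1$;*
* *all but $\gamma n^\alpha$ edges of $H$ join classes adjacent in $R$.*

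*Proof.* Choose constants $\gamma\gg\eta\gg\xi\gg\varepsilon$, and apply sparse regularity with $p=n^{-1/s}$. Put $\ell=|V_1|$, so that $m\ell\ge n/2$. Let $R_0$ be the graph of regular pairs of density at least $\eta p$. If $ij\in E(R_0)$, and $X\subseteq V_i$ and $Y\subseteq V_j$ have size at least $\varepsilon\ell$, then
$$e(X,Y)\ge\eta p|X||Y|/2.\tag{4}$$

*Claim: $R_0$ has fewer than $\xi m^{2k+1}$ closed walks of length $2k+1$.*

Suppose otherwise. Since $m\ge1/\varepsilon$, at least half of these walks are cycles. Partition $[m]$ randomly into $J_0,\dots,J_{2k}$ and average. We obtain a partition, an index $i_0\in J_0$, and a family $\mathcal C$ of at least $\zeta m^{2k}$ cycles $i_0i_1\dots i_{2k}$ with $i_g\in J_g$ for all $g$. Here $\zeta=\xi/(2(2k+1)^{2k+1})$.

Call $u\in V_i$ *poor for $j$* if $ij\in E(R_0)$ and $u$ has fewer than $\eta p\ell/2$ neighbours in $V_j$. By (4), fewer than $\varepsilon\ell$ vertices of $V_i$ are poor for a given $j$. So the set $V_i^*$ of vertices of $V_i$ that are poor for at most $2\varepsilon m$ indices has size at least $\ell/2$.

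Put $h=\lceil\eta p\ell/4\rceil$. By (4) and averaging, some $x\in V_{i_0}$ has at least $h$ neighbours in $V_i^*$ for all but $\varepsilon m$ of the neighbours $i$ of $i_0$. Form $I$ by taking $h$ such vertices for each nonexceptional neighbour $i\in J_1$. Thus $|I|\le hm$.

Call $j\in J_2$ *reached* if $|N(I)\cap V_j|\ge\varepsilon\ell$. Let $T$ be the set of unreached $j\in J_2$ that have at least $\zeta m/5$ common neighbours with $i_0$ in $J_1$. Put $Y=N(I)\cap\bigcup_{j\in T}V_j$, so that $|Y|\le\varepsilon n$.

Suppose $|T|\ge\zeta m/5$. Count the pairs $(u,j)\in I\times T$ for which the class of $u$ is adjacent to $j$ and $u$ is not poor for $j$. This gives
$$e(I,Y)\ge\Bigl(\frac\zeta5\Bigl(\frac\zeta5-\varepsilon\Bigr)-2\varepsilon\Bigr)hm^2\cdot\frac{\eta p\ell}2\ge\frac{\zeta^2\eta}{200}\,hmpn.$$
On the other hand, $hmpn\ge\eta(pn)^2/8\ge\eta n/8$, so (1) gives
$$e(I,Y)\le t\,hm(\varepsilon n)^{1-1/s}+s\varepsilon n\le\bigl(t\sqrt\varepsilon+8s\varepsilon/\eta\bigr)hmpn.$$
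These bounds are incompatible for small $\varepsilon$.

Hence $|T|<\zeta m/5$, and so $i_2$ is unreached in at most $2\zeta m^{2k}/5$ members of $\mathcal C$. Repeat the argument with the same $x$ and with $J_{2k},J_{2k-1}$ in place of $J_1,J_2$, obtaining a set $I'$. Some member of $\mathcal C$ has both $i_2$ and $i_{2k-1}$ reached.

By (4), any set of at least $\varepsilon\ell$ vertices in a class has more than $(1-\varepsilon)\ell$ neighbours in each adjacent class. So there is a path from $N(I)\cap V_{i_2}$ to $N(I')\cap V_{i_{2k-1}}$ with one vertex in each of $V_{i_2},\dots,V_{i_{2k-1}}$. Together with $x$ and suitable vertices of $I$ and $I'$, it forms a $C_{2k+1}$. The vertices are distinct because the sets $J_g$ are disjoint. This proves the claim.

By the removal lemma, we obtain $R$ by deleting at most $\eta m^2$ edges of $R_0$. It remains to count the edges of $H$ that do not join classes adjacent in $R$.

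By (1), at most $t\varepsilon n^\alpha+sn$ edges meet $V_0$. At most $\eta n^\alpha$ edges lie in pairs of density less than $\eta p$. The rest lie in at most $3\eta m^2$ ordered pairs $(V_i,V_j)$, namely the diagonal, irregular and deleted pairs. Suppose $m_i$ of these pairs start with $V_i$. By (1) and concavity, they contain at most
$$\sum_i\bigl(t\ell(m_i\ell)^{1-1/s}+sn\bigr)\le t(3\eta)^{1-1/s}n^\alpha+sMn$$
edges. The total is less than $\gamma n^\alpha$. ∎

## 5. Maximal graphs are nearly bipartite

Call a sequence of admissible graphs $G$ *critical* if $n\to\infty$, $e(G)\ge(\rho-o(1))n^\alpha$, and $G$ is $(\alpha-o(1))$-maximal. If Theorem 3 were false, counterexamples with $\varepsilon\to0$ would form a critical sequence of non-bipartite graphs. We show that no such sequence exists.

In a critical sequence, uniformly in $U$,
$$e(U)\le\bigl((|U|/n)^\alpha+o(1)\bigr)e(G).\tag{5}$$
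Applying maximality to sets of size $n-1$, and using the definition of $a$, we get
$$\delta\ge(\alpha-o(1))\frac{e(G)}n\ge(1-o(1))\lambda^{1/s}(an)^{1-1/s}.\tag{6}$$

**Lemma 9.** *Fix $0<\theta\le w$. In a critical sequence, let $X,Y$ be disjoint sets with $|X|\ge(\theta-o(1))n$ and $e(X,Y)\ge(1-o(1))\delta|X|$. Then $|Y|\ge(\phi(\theta)-o(1))n$.*

*Proof.* By continuity we may assume $\theta<w$, so that $\phi(\theta)>\theta$. By keeping the vertices of $X$ with most neighbours in $Y$, we may assume $|X|=(\theta+o(1))n$.

Put $\nu=\max(\theta,|Y|/n)$. Let $Y'$ consist of the $\min(|Y|,\lceil\theta n\rceil)$ vertices of $Y$ with most neighbours in $X$. By (6) and (5),
$$(1-o(1))\frac\theta\nu\,\alpha\theta\,e(G)\le e(X,Y')\le\bigl((2\theta)^\alpha+o(1)\bigr)e(G).$$
Thus $\nu\ge\phi(\theta)-o(1)$. For large $n$ this exceeds $\theta$, so $\nu=|Y|/n$. ∎

Call a sequence *nearly bipartite* if there are partitions $V(G)=A\cup B$ with $e(A)+e(B)=o(n^\alpha)$.

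**Proposition 10.** *Every critical sequence is nearly bipartite.*

*Proof.* First let $k=s=2$. The average degree $d$ satisfies $d^2\ge(1-o(1))(t-1)n/2$. By Blakley–Roy, some vertex $x$ starts at least $d^3$ walks $xuvv'$. By Lemma 5, only $O(n)$ of these have $v\in N[x]$, and each $v\in N_2(x)$ allows at most $t-1$ choices of $u$. Hence
$$\sum_{v\in N_2(x)}d(v)\ge\frac{d^3-O(n)}{t-1}\ge(1-o(1))e(G).$$
Since $e(N_2(x))\le n$, we may take $A=N_2(x)$.

Now let $(k,s)\ne(2,2)$. Apply Lemma 8 to the $K_{s,t}$-free subgraph given by Lemma 6. Let $G'$ consist of its edges between classes adjacent in $R$. Letting $\gamma\to0$ slowly enough, we may assume $m\le\log n$ and $e(G)-e(G')\le2\gamma n^\alpha$.

*Cleaning.* Repeatedly delete a class $V_i$, $i\ge1$, whose vertices have average degree less than $\delta-\gamma^{1/5}n^{\alpha-1}$ in what remains of $G'$. Let $Z$ be the union of the classes deleted up to some moment. Counting the edges of $G$ that meet $Z$ gives
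$$\delta|Z|-O(|Z|^\alpha)\le(\delta-\gamma^{1/5}n^{\alpha-1})|Z|+2\gamma n^\alpha.$$
If $\sqrt\gamma\,n\le|Z|\le2\sqrt\gamma\,n$, this implies $\gamma^{1/5}=O(\gamma^{1/4})$, which is false. Each class has at most $\gamma n$ vertices, so the process stops with $|Z|<\sqrt\gamma\,n$.

Restrict $R$ to the remaining classes. The set $Z$ meets $o(n^\alpha)$ edges, so it suffices to prove that $R$ is now bipartite.

*Expansion.* For $j=1,2$, let $W_j(i)$ be the union of the classes joined to $i$ by a walk of length $j$ in $R$. After cleaning, $e(V_i,W_1(i))\ge(1-o(1))\delta|V_i|$. Since $|V_i|\ge n/(2\log n)$, inequalities (3) and (6) give
$$|W_1(i)|\ge(a-o(1))n.$$
The sets $W_1(i)$ and $W_2(i)$ are disjoint because $R$ is triangle-free. All remaining $G'$-neighbours of $W_1(i)$ lie in $W_2(i)$. So Lemma 9 gives
$$|W_2(i)|\ge(\phi(a)-o(1))n.$$
Both estimates are uniform in $i$.

*A shortest odd cycle.* Suppose $i_0i_1\dots i_{L-1}$ is a shortest odd cycle in $R$. Then $L\ge2k+3\ge7$.

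Fix $j\in\{1,2\}$ and a vertex of $R$, and consider the cycle vertices joined to it by walks of length $j$. The even arc between any two of them has length at most $2j$. Otherwise the odd arc and the two walks would form a closed odd walk shorter than $L$. In the cyclic order $i_0,i_2,i_4,\dots$, with indices modulo $L$, these vertices are therefore pairwise at distance at most $j$. Since $L>3j$, there are at most $j+1$ of them.

It follows that $\sum_g|W_j(i_g)|\le(j+1)n$ for $j=1,2$. Thus $a\le2/(2k+3)+o(1)$ and $\phi(a)\le3/(2k+3)+o(1)$, contradicting (N1). ∎

## 6. From nearly bipartite to bipartite

Consider a nearly bipartite sequence of admissible graphs, with sides $A,B$ and $\delta=\Omega(n^{\alpha-1})$. For a subset $X$ of one side, let $\Gamma(X)$ be the set of vertices on the other side with at least $4k$ neighbours in $X$. Then
$$\text{at most $4kn$ edges from $X$ to the other side end outside $\Gamma(X)$.}\tag{7}$$

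In each case below we give every vertex the colour $A$ or $B$, and show that this colouring is proper for large $n$. For a contradiction, we pass to a subsequence in which there is an edge $xy$ with both ends of the same colour, say $A$.

When $s\ge3$, colour each vertex $v$ by a side containing at least half of the set $Y(v)$ from Lemma 7. For $v\in\{x,y\}$, put
$$Y_2(v)=Y(v)\cap A,\qquad Y_{j+1}(v)=\Gamma(Y_j(v)).$$
Then
$$Y_k(x)\cap Y_k(y)\subseteq\{x,y\}.\tag{8}$$
Indeed, from any other common vertex we could walk to $x$ through $Y_{k-1}(x),\dots,Y_2(x),N(x)$, and similarly to $y$. There are at least $4k$ choices for each intermediate vertex, so all vertices can be kept distinct. The two paths and the edge $xy$ would form a $C_{2k+1}$.

**Proposition 11.** *In cases (II) and (III), all large graphs in a critical sequence are bipartite.*

*Proof.* By Proposition 10, the setting above applies. Let $v\in\{x,y\}$. Lemma 7 and (6) give $|Y_2(v)|\ge(b_2-o(1))n$. By (7), every subset $X$ of one side satisfies $e(X,\Gamma(X))\ge\delta|X|-o(n^\alpha)$. Lemma 9 and induction now give $|Y_j(v)|\ge(b_j-o(1))n$ for $2\le j\le k$.

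Put $S(v)=Y_{k-1}(v)\cup Y_k(v)$. The two sets lie on opposite sides, so
$$|S(v)|\ge(b_{k-1}+b_k-o(1))n.$$
By (7), all but $O(n)$ of the $A$–$B$ edges meeting $S(v)$ have an end in $Y_k(v)$. The sets $Y_k(x)$ and $Y_k(y)$ lie on the same side. So (8) shows that only $o(n^\alpha)$ edges of $G$ meet both $S(x)$ and $S(y)$. By (5),
$$e(G)\le e\bigl(V(G)\setminus S(x)\bigr)+e\bigl(V(G)\setminus S(y)\bigr)+o(n^\alpha)\le\bigl(2(1-b_{k-1}-b_k)^\alpha+o(1)\bigr)e(G).$$
This contradicts (N2). ∎

In case (I) we prove a statement that does not assume maximality. Here $\rho=2^{-\alpha}\lambda^{1/s}$ and $a=w>1/4$.

**Proposition 12.** *In case (I), consider a nearly bipartite sequence of admissible graphs with $e(G)\ge(\rho-o(1))n^\alpha$ and $\delta=\Omega(n^{\alpha-1})$. If $k=2$, assume also that $\delta\ge(1-o(1))\lambda^{1/s}(wn)^{1-1/s}$. Then $G$ is bipartite for large $n$.*

*Proof.* Apply (3) to the two sides, with $X$ the smaller one. The function $\theta(1-\theta)^{1-1/s}$ is strictly increasing on $[0,1/2]$, so $|A|\sim|B|\sim n/2$. We claim that
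$$X\subseteq A,\ \ Y\subseteq B,\ \ e(X,Y)=o(n^\alpha)\quad\Longrightarrow\quad\min(|X|,|Y|)=o(n).\tag{9}$$
Indeed, two applications of (3) give
$$e(A,B)\le\lambda^{1/s}\bigl(|X||B\setminus Y|^{1-1/s}+|A\setminus X||B|^{1-1/s}\bigr)+o(n^\alpha).$$
If both $X$ and $Y$ have linear size, this is at most $(\rho-\Omega(1))n^\alpha$, a contradiction.

By (7) and (9), if $X$ is a subset of one side with $|X|=\Omega(n)$, then $\Gamma(X)$ contains all but $o(n)$ vertices of the other side.

*Case $s=3$, $k\ge3$.* By Lemma 7, $Y_2(x)$ and $Y_2(y)$ have linear size. So $Y_k(x)$ and $Y_k(y)$ each contain almost all of the same side. This contradicts (8).

*Case $s=3$, $k=2$.* The sets $Y(x)$ and $Y(y)$ are independent. By (9), each has only $o(n)$ vertices in $B$. By Lemma 7, $Y_2(x)$ and $Y_2(y)$ are therefore subsets of $A$ of size at least $(w-o(1))n$. Since $w>1/4$, this contradicts (8).

*Case $s=2$, $k\ge3$.* Say that a vertex *prefers* a side if at least half its neighbours lie there. Colour each vertex by a side preferred by at least half its neighbours.

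Choose disjoint sets $I_x\subseteq N(x)\setminus\{y\}$ and $I_y\subseteq N(y)\setminus\{x\}$, each consisting of $\lfloor\delta/5\rfloor$ vertices that prefer $A$. Put $Z=N[x]\cup N[y]$. By Lemma 5, $|Z|=O(\sqrt n)$. For $v\in\{x,y\}$ define
$$Y_2(v)=(N(I_v)\cap A)\setminus Z,\qquad Y_{j+1}(v)=\Gamma(Y_j(v))\setminus Z.$$
There are $\Omega(n)$ walks of length two from $v$ through $I_v$ into $A$. Lemma 5 therefore gives $|Y_2(v)|=\Omega(n)$. So $Y_k(x)$ and $Y_k(y)$ each contain almost all of the same side.

From a common vertex, greedily choose two paths of length $k-2$, otherwise disjoint, that end in $Y_2(x)$ and $Y_2(y)$ and avoid $Z$. Extending them through $I_x$ and $I_y$ to the edge $xy$ gives a $C_{2k+1}$.

*Case $s=2$, $k=2$.* Colour each vertex $v$ by a side containing at least half of $N_2(v)$. By Lemma 5(4) and (9), the set
$$W=(N_2(x)\cup N_2(y))\setminus(N[x]\cup N[y])$$
has only $o(n)$ vertices in $B$. So $|W|\le n/2+o(n)$.

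For $v\in W$, put $P_v=N(v)\cap N(x)$ and $Q_v=N(v)\cap N(y)$. Each has size at most $t-1$. If both are nonempty, they are the same singleton, because distinct $u\in P_v$ and $u'\in Q_v$ give the 5-cycle $xuvu'y$. As $t\ge3$, we always have $|P_v|+|Q_v|\le t-1$.

By Lemma 5, only $O(\sqrt n)$ walks of length two from $x$ or $y$ end outside $W$. Hence
$$(t-1)|W|\ge2\delta^2-O(\sqrt n)\ge(2w-o(1))(t-1)n.$$
This contradicts $w>1/4$. ∎

**Proof of Theorem 3.** A critical sequence satisfies (6), and is nearly bipartite by Proposition 10. By Proposition 11 or 12, its large members are bipartite. As noted at the start of Section 5, this proves the theorem. ∎

## 7. Proofs of Theorems 1 and 2

Let $\beta=\alpha-\varepsilon$, with $\varepsilon$ from Theorem 3. We use the following consequence of that theorem.

**(∗)** *Let $n$ be large, and let $G$ be admissible with $n$ vertices and $e(G)\ge z(n)$. If a nonempty set $U$ maximizes $e(U)/|U|^\beta$, then $G[U]$ is bipartite.*

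Indeed, $G[U]$ is $\beta$-maximal, and (2) gives $e(U)/|U|^\beta\ge(1-\varepsilon)\rho n^{\alpha-\beta}$. This forces $|U|\to\infty$ and $e(U)\ge(1-\varepsilon)\rho|U|^\alpha$, so Theorem 3 applies.

**Proof of Theorem 1.** Put $g(n)=\max_{m\le n}f(m)/m^\beta$, so that $g(n)=\Theta(n^{\alpha-\beta})$. Call $n$ a *record* if $g(n)=f(n)/n^\beta$. In an extremal graph of record order, the whole vertex set is a maximizer in (∗). So at every large record all extremal graphs are bipartite, and $f(n)=z(n)$.

The maximum defining $g(n)$ is attained at a record $m=m(n)$, and $m\to\infty$. This proves part 2. It also gives
$$f(n)\le z(m)(n/m)^\beta\le z(m)(n/m)^\alpha,$$
which proves part 3.

For part 1, delete a vertex of minimum degree from an extremal $n$-vertex graph $G$. This gives
$$f(n)-f(n-1)\le\delta(G)\le2f(n)/n.\tag{10}$$
Hence $g(n)/g(n-1)\le n/(n-2)$, and the ratio equals $1$ unless $n$ is a record. Choose a constant $C$ such that $g(N)\ge2g(\lfloor N/C\rfloor)$ for all large $N$. Each record in $(N/C,N]$ increases $g$ by a factor of at most $1+O(1/N)$. So there are $\Omega(N)$ records in this interval, and the records have positive lower density.

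Finally, consider case (I) with $k\ge3$. Füredi's bound, (2) and part 3 give $f(n)\sim z(n)\sim\rho n^\alpha$. For an extremal graph $G$, the set $U$ in (∗) satisfies
$$(\rho+o(1))|U|^{\alpha-\beta}\ge e(U)/|U|^\beta\ge(\rho-o(1))n^{\alpha-\beta}.$$
Thus $|U|\sim n$, and the extremal graphs are nearly bipartite.

Fix $\eta>0$, and let $T$ be the set of $n$ with $f(n)-f(n-1)\ge\eta n^{\alpha-1}$. By (10) and Proposition 12, all extremal graphs are bipartite for large $n\in T$. Partial summation and (10) give
$$(\alpha\rho+o(1))N=\sum_{n=2}^N\frac{f(n)-f(n-1)}{n^{\alpha-1}}\le2\rho\,|T\cap[N]|+\eta N+o(N).$$
So $T$ has lower density at least $\alpha/2-\eta/(2\rho)$. Letting $\eta\to0$ gives the bound $\alpha/2=1-\frac1{2s}$. ∎

**Proof of Theorem 2.** Let $s=2$. Consider a bipartite $K_{2,t}$-free graph with $e$ edges and parts of sizes $n_1+n_2=n$. Counting paths of length two and using convexity gives
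$$e^2-en_2\le(t-1)n_1n_2(n_1-1),\qquad e^2-en_1\le(t-1)n_1n_2(n_2-1).$$
Adding these, we get $2e^2-en\le(t-1)n^2(n-2)/4$, that is, $e\le F(n)$. Equality holds exactly when $n_1=n_2$, the graph is regular, and any two vertices in the same part have $t-1$ common neighbours. These are the incidence graphs of the stated designs.

Since $\beta<3/2$, the function $F(m)/m^\beta$ tends to infinity and is eventually strictly increasing. For large $n$, its maximum over $m\le n$ is therefore attained only at $m=n$.

Let $G$ be admissible with $e(G)\ge F(n)\ge z(n)$, and take $U$ as in (∗). Then $G[U]$ is bipartite, so
$$\frac{F(|U|)}{|U|^\beta}\ge\frac{e(U)}{|U|^\beta}\ge\frac{F(n)}{n^\beta}.$$
Hence $U=V(G)$. So $G$ is bipartite, and the first paragraph applies.

For $s=t=3$, Füredi's bound gives $z(m)\le(m/2)^{5/3}+Cm^{4/3}$ for a constant $C$. After division by $m^\beta$, the right side tends to infinity and is eventually increasing. Theorem 1(2) therefore gives the same bound for $f(n)$ when $n$ is large. ∎

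## 8. Two further consequences

**Other pairs with $z(n)=\Theta(n^\alpha)$.** For $s\ge3$, the proof of Theorem 1 in cases (II) and (III) uses only (2), $\kappa\ge1$, (N1) and (N2). It does not need $r$ to be an integer. If $z(n)=\Omega(n^\alpha)$, then (2) and $\kappa\ge1$ hold for a small real $r>0$. Since $b_j\to w>0.38$, both (N1) and (N2) hold for large $k$. So Theorem 1 holds for every such pair once $k\ge k_0(s,t)$. This includes Bukh's range $t\ge C^s$, with $C$ an absolute constant [5].

**Pentagons.** Theorem 1(3) also holds for $k=2$, $s\ge25$ and $t>(s-1)!$. Here $\phi(a)\ge ws^{-1/s}>0.43>3/7$, so (N1) holds, and with it Proposition 10.

Take extremal graphs along which $f(n)/n^\alpha$ tends to its limit superior. Choose $\beta_n\uparrow\alpha$ with $n^{\alpha-\beta_n}\to\infty$, and pass to induced subgraphs maximizing $e(U)/|U|^{\beta_n}$. They form a critical sequence with $e(U)/|U|^\alpha\ge f(n)/n^\alpha$. By Proposition 10 and Lemma 6, deleting $o(|U|^\alpha)$ edges makes them bipartite and $K_{s,t}$-free. Hence the two limits superior are equal.
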